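\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
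\newcommand{\cW}{\mathcal W}\newcommand{\fg}{\mathfrak g}\newcommand{\fD}{\mathfrak D}
\newcommand{\IDB}{I\underline{\Omega}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Kos}{Kos}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\MHM}{MHM}

\begin{document}
\title{The intersection cohomology Hodge module of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Venkatesh computed the Hilbert functions of the cohomology sheaves of the graded de Rham complex of the intersection cohomology Hodge module of a toric variety. We determine the filtered de Rham complex itself, and hence the filtered $\cD$-module, for every quasi-projective spherical variety. It is the Weil complex of a single Cohen--Macaulay sheaf, which is defined without Hodge theory and whose character is given by the intersection cohomology stalks. For toric varieties we read this sheaf off from the fan. As an application, we extend the formula of Kim and Venkatesh to torus actions of complexity one.
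\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive complex group. A normal $G$-variety is \emph{spherical} if a Borel subgroup of $G$ has a dense orbit in it. When $G$ is a torus, these are the toric varieties. Flag varieties, determinantal varieties and normal reductive monoids are further examples. Much is known about their intersection cohomology: for toric varieties it can be computed from the fan \cite{BBFK,BL}, and for all spherical varieties it vanishes locally in odd degrees \cite{BJ}.

The intersection complex of an $n$-dimensional variety $X$ underlies a pure Hodge module $\IC^H_X$ \cite{Sai88,Sai90}. Its Hodge filtration is recorded by the filtered de Rham complex, whose graded pieces are the \emph{intersection Du Bois complexes}
$$\IDB^p_X=\gr^F_{-p}\DR\IC^H_X[p-n].$$
If a torus acts on an affine variety $X$ and $u$ is a character, put
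$$P_u(a,b)=\sum_{p,q}\dim\Gamma\big(X,\cH^q\IDB^p_X\big)_u\,a^pb^q.$$
The main theorem of Kim and Venkatesh \cite{KV24} states that for the toric variety of a cone $\sigma$, and for $u\in\sigma^\vee$,
\begin{equation}\label{eq:KV}
P_u(a,b)=g_\tau(ab)\,(1+a)^{n-d_\tau},\qquad \tau=\sigma\cap u^\perp .
\end{equation}
Here $d_\tau=\dim\tau$, and $g_\tau(t)=\sum_i\dim\cH^{2i-n}(\IC_X)_x\,t^i$ for $x$ in the orbit of $\tau$. (Their generating function is $L^{-n}P_u(K^{-1}L,L)$.) This is a statement about dimensions. It leaves open the module structure of the sheaves $\cH^q\IDB^p_X$, the complexes $\IDB^p_X$, and the filtered $\cD$-module. Our goal is to determine all three, for spherical varieties.

Let $\fg$ be the Lie algebra of $G$ and let $S=\Sym\fg^*$. An \emph{$S$-module on $X$} will mean a $G$-equivariant, graded, coherent $\cO_X\otimes S$-module $\cL=\bigoplus_q\cL^q$. We also view it as a sheaf on $X\times\fg$. For such an $\cL$, a smooth $G$-variety $Y$, an orbit $O\subset X$ and an equivariant local system $\cV$ on $O$, we use the following five objects:
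\begin{align*}
\Kos^p(\cL)&=\big[\ext^p\fg^*\otimes\cL^0\xrightarrow{\delta}\ext^{p-1}\fg^*\otimes\cL^1\xrightarrow{\delta}\cdots\xrightarrow{\delta}\cL^p\big]&&\text{(Koszul complex)}\\
\cK(\cL)&=\big(\ext^\bullet\fg^*\otimes\cL,\ d_{\rm CE}+\delta\big)&&\text{(Weil complex)}\\
I(Y)&=\{(y,\xi)\in Y\times\fg:\xi_Y(y)=0\}&&\text{(isotropy scheme)}\\
\Delta_O(\cV)&=\{\text{$\cV$-valued top forms on $I(O)$, locally $L^2$ on $X\times\fg$}\}&&\text{(canonical sheaf)}\\
\cV_{O,i}&=\cH^{2i-n}(\IC_X)|_O&&\text{(stalks).}
\end{align*}
The complex $\Kos^p(\cL)$ lies in degrees $0,\dots,p$, and $d_{\rm CE}$ is the Chevalley--Eilenberg differential. In $\cK(\cL)$ the term $\ext^k\fg^*\otimes\cL^q$ has degree $k+2q$, and $F^p$ is the sum of the terms with $k+q\ge p$. The $S$-module $\Delta_O(\cV)$ is discussed in Section \ref{sec:images}.

\begin{theo}[Main Theorem]\label{thm:main}
Let $X$ be a quasi-projective spherical variety of dimension $n$, and let $\pi\colon Y\to X$ be a projective equivariant resolution. Up to isomorphism, the $S$-module $\pi_*\cO_{I(Y)}$ has exactly one indecomposable summand $\cL_X$ that is nonzero over the open orbit. It is independent of $Y$, is Cohen--Macaulay of dimension $\dim G$, and has the following properties.
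\begin{enumerate}
\item For any equivariant closed embedding of $X$ in a smooth $G$-variety $Z$, the complex $\DR_Z\IC^H_X[-n]$ is equivariantly filtered quasi-isomorphic to $\cK(\cL_X)$. In particular,
$$\IDB^p_X\simeq\Kos^p(\cL_X),$$
and $\cK(\cL_X)\otimes_{\cO_Z}\cD_Z[n]$ is filtered quasi-isomorphic to the right $\cD_Z$-module of $\IC_X^H$ with its Hodge filtration.
\item In the Grothendieck group $K_0^G(X)$ of equivariant coherent sheaves,
$$[\cL_X^q]=\sum_O\sum_i\big[\Delta_O(\cV_{O,i})^{q-i}\big].$$
For affine $X$, this determines $\Gamma(X,\cL_X)$ as a graded $G$-module.
\end{enumerate}
\end{theo}

For toric varieties everything becomes combinatorial. Let $M$ be the character lattice, let $E=(E_\tau)$ be the minimal extension sheaf of the fan \cite{BBFK,BL}, and put $\overline E_\tau=E_\tau/M_\CC E_\tau$ (see Section \ref{sec:toric}).

\begin{theo}\label{thm:toric}
Let $X$ be a quasi-projective toric variety. On the chart $U_\sigma$ we have
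$$\Gamma(U_\sigma,\cL_X)=\bigoplus_{u\in\sigma^\vee\cap M}E_{\sigma\cap u^\perp}\,\chi^u,$$
where monomials act through the restriction maps of $E$. In weight $u$ the differential of $\cK(\cL_X)$ is $\delta+u\wedge{}$. Moreover, writing $\tau=\sigma\cap u^\perp$,
$$\Gamma\big(U_\sigma,\cH^q\IDB^p_X\big)=\bigoplus_{u\in\sigma^\vee\cap M}\big(\ext^{p-q}\tau^\perp\otimes\overline E{}^{\,q}_\tau\big)\,\chi^u,$$
where monomials act through the inclusions $\tau^\perp\subset\mu^\perp$ and the surjections $\overline E_\tau\to\overline E_\mu$ for $\mu\subset\tau$.
\end{theo}

Taking dimensions in the last formula gives \eqref{eq:KV}. The module structure can be glued along a curve, and in this way we obtain a closed formula for $P_u$ for torus actions of complexity one (Theorem \ref{thm:cx1}). Along the way we prove that $\HH^q(X,\IDB^p_X\otimes L)=0$ for $q>p$ when $X$ is projective and spherical and $L$ is globally generated (Corollary \ref{cor:nef}). For smooth complete toroidal $X$, Brion \cite{Bri09} proved this for ample $L$, and in the range $q>p+\operatorname{rk}X$ for nef $L$.

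The proof of Theorem \ref{thm:main} has three parts. We pass from the de Rham complex to its Cartan model and prove a decomposition theorem there (Proposition \ref{prop:dec}). We then show, one orbit at a time, that $\cO_{I(Y)}$ has no higher direct images (Proposition \ref{prop:van}). Together these say that the graded Cartan model of $\IC^H_X$ is a single sheaf. Finally, a truncation recovers the whole filtered de Rham complex from this sheaf (Proposition \ref{prop:rec}), and the simplicity of $\IC_X$ forces the sheaf to be indecomposable.

\begin{rema}
In the toric case, Ishida \cite{Ish} represented the constructible intersection complex by coherent sheaves and first order differential operators, and Maxim and Sch\"urmann \cite{MS} computed the class of $\gr\DR\IC_X^H$ in equivariant $K$-theory. The trivial Hodge module is studied in \cite{KV25}. For Hodge filtrations and Du Bois complexes of determinantal varieties, see \cite{PR,KPR}.

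Several of our tools are borrowed. The induction over orbits is that of \cite[Appendix B]{KV24}. Lemma \ref{lem:orbit} is a relative form of an argument of Broer and Brion \cite{Bri09}. The scheme $I(Y)$ was used by Hausel and Rychlewicz \cite{HR,Ryc} to describe equivariant cohomology. The passage between $\cL_X$ and $\cK(\cL_X)$ is a form of Koszul duality \cite{GKM,MR}, and the definition of $\cL_X$ as a summand follows the model of Soergel modules \cite{Soe}.
\end{rema}

\begin{rema}
For a general spherical variety we do not obtain a closed formula for the characters of the individual sheaves $\cH^q\IDB^p_X$. Formula \eqref{eq:KV} says that in the toric case these characters are sums of contributions from the orbits. That is false for spherical varieties (Section \ref{sec:counter}), and Theorem \ref{thm:main}(2) is the statement that replaces it.
\end{rema}

\section{Preliminaries}

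\subsection{Hodge modules}
We index the filtration on de Rham complexes decreasingly, so that $\gr^p\DR=\gr^F_{-p}\DR$, and we call $p$ the \emph{level}. Thus $\gr^p\DR\QQ^H_Y=\Omega^p_Y[-p]$ for smooth $Y$, and $\gr^p\DR\cM(-i)=\gr^{p-i}\DR\cM$. Besides the six functors, we use the following results of Saito.

\begin{itemize}
\item[(H1)] If $\cM$ is supported on $X\subset Z$, then $\gr^F\cM$ is an $\cO_X$-module. The functor $\gr^p\DR\colon D^b\MHM(X)\to D^b_{\rm coh}(X)$ is exact and commutes with proper direct images \cite[2.3.7, 3.2.6]{Sai88}.

\item[(H2)] Direct images under projective morphisms are strict. For a pure Hodge module they are pure, decompose by strict support, and satisfy the relative hard Lefschetz theorem (\cite[5.3.1]{Sai88}, \cite[2.14]{Sai90}).

\item[(H3)] Let $D$ be a simple normal crossing divisor on a smooth variety $W$, with complement $j\colon U\to W$. Let $\cV$ be a rational local system on $U$ with finite monodromy, viewed as a variation of type $(0,0)$ in degree $0$. Let $\overline\cV$ be its Deligne extension with residues in $(-1,0]$. Then $\gr^p\DR j_!\cV\simeq\Omega^p_W(\log D)\otimes\overline\cV(-D)[-p]$ canonically \cite[3.11]{Sai90}.

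\item[(H4)] By a \emph{filtered differential complex} on a smooth variety $Z$ we mean a filtered complex of $\cO_Z$-modules whose differential has order at most one and satisfies $[d,f]F^p\subset F^{p+1}$ for $f\in\cO_Z$. Ours will be bounded below, and in each degree $F$ will be exhaustive with $F^p=0$ for $p\gg0$. The functor $-\otimes_{\cO_Z}\cD_Z$ preserves and reflects filtered quasi-isomorphisms, and sends $\DR_Z\cM$ to a filtered resolution of the right module $\omega_Z\otimes\cM$ \cite[\S2.2]{Sai88}.
\end{itemize}

\subsection{Spherical varieties}
Our reference is \cite{Tim}. All spherical varieties below are quasi-projective.

\begin{itemize}
\item[(S1)] A Borel subgroup $B$ has finitely many orbits in a spherical variety $X$. By Sumihiro's theorem, a normal quasi-projective $G$-variety embeds equivariantly in the projective space of a representation. In particular, it is closed in a smooth $G$-variety.

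\item[(S2)] Each orbit closure $\overline O\subset X$ has a projective equivariant resolution $\rho\colon W\to\overline O$ such that $D=W\setminus O$ is a simple normal crossing divisor and $\fg\otimes\cO_W\to T_W(-\log D)$ is surjective \cite{BB}.

\item[(S3)] For each orbit $O$ there are a point $x\in O$, a parabolic subgroup $P$, a reductive subgroup $H\subset P_x$ and an $H$-stable affine subvariety $X'\ni x$, such that $P\times^HX'\to X$ is an open embedding and $\{x\}$ is the only closed $H$-orbit in $X'$. This is the local structure theorem \cite[\S15]{Tim} followed by Luna's slice theorem.
\end{itemize}

An equivariant coherent sheaf on $X$ is a successive extension of torsion-free equivariant sheaves on orbit closures. An invariant section of such a sheaf is determined by its value at one point. Hence spaces of invariant sections are finite dimensional. It follows that $S$-modules on $X$ have finite dimensional endomorphism rings, and so satisfy the Krull--Schmidt theorem. It also follows that, for affine $X$, the multiplicity of a simple $G$-module in $\Gamma(X,-)$ is a well-defined function on $K_0^G(X)$.

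The next lemma is proved for toric maps in \cite{dCMM}; compare also \cite{BJ}. The retraction in its proof is an easy case of \cite{Nee}.

\begin{lemm}\label{lem:fiber}
Let $\pi\colon Y\to X$ be a projective equivariant morphism of spherical varieties, with $Y$ smooth. Then $R^j\pi_*\QQ=0$ for odd $j$, and on each orbit $R^{2i}\pi_*\QQ$ is a variation of type $(i,i)$ with finite monodromy.
\end{lemm}

\begin{proof}
Choose $x$ and $X'$ as in (S3), and put $Y'=\pi^{-1}(X')$ and $Y_x=\pi^{-1}(x)$. Since $P\times^HY'$ is open in $Y$, the variety $Y'$ is smooth. Embed $X'$ in an $H$-module with $x\mapsto0$, and choose a Hermitian norm invariant under a maximal compact subgroup. By the Kempf--Ness theorem \cite{KN}, the norm has no critical point on an orbit that is not closed. So the proper function $\|\pi\|^2$ on $Y'$ has no critical points outside its zero set $Y_x$. Its sublevel sets therefore all have the cohomology of $Y'$, and they form a basis of neighborhoods of $Y_x$. Thus $H^j(Y')\simeq H^j(Y_x)$. The left side has weights $\ge j$ and the right side has weights $\le j$, so both are pure.

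By (S1), $Y_x$ is a finite union of orbits of the connected solvable group $B_x^\circ$. Each such orbit is isomorphic to some $\CC^k\times(\CC^*)^l$, so $H^j(Y_x)$ is of Hodge--Tate type. Finally, the monodromy factors through $\pi_0(G_x)$.
\end{proof}

\subsection{The Cartan model and the Decomposition Theorem}
Let $\cM$ be a shift of an equivariant mixed Hodge module on a smooth $G$-variety $Z$. For $\xi\in\fg$, the contraction $\iota_\xi$ with the vector field $\xi_Z$ acts $\cO_Z$-linearly on $\DR_Z\cM$ and maps $F^p$ to $F^{p-1}$. The Lie derivative $L_\xi=d\iota_\xi+\iota_\xi d$ is the derivative of the $G$-action, so it preserves $F$.

Let $\xi_i$ and $x^i$ be dual bases of $\fg$ and $S^1$. Give $S^k$ cohomological degree $2k$ and level $k$, and set
$$\cC(\cM)=S\otimes\DR_Z\cM,\qquad d_G=d-\sum_i x^i\iota_{\xi_i}.$$
The operator $d_G$ preserves $F$, and $d_G^2=-\sum x^iL_{\xi_i}$ maps $F^p$ to $F^{p+1}$. Hence $\gr\cC(\cM)$ is a complex of equivariant graded $\cO_Z\otimes S$-modules. The filtration by the degree in $S$ is finite in each cohomological degree, and gives a spectral sequence
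\begin{equation}\label{eq:ss}
\bigoplus_{k\ge0}S^k\otimes\cH^{j-2k}\gr^{p-k}\DR\cM\ \Longrightarrow\ \cH^j\gr^p\cC(\cM).
\end{equation}

\begin{lemm}\label{lem:smooth}
Let $Y$ be a smooth $G$-variety with finitely many orbits. Then $I(Y)$ is a local complete intersection of dimension $\dim G$ with trivial dualizing sheaf, and $\gr^p\cC(\QQ^H_Y)\simeq(\cO_{I(Y)})^p[-2p]$.
\end{lemm}

\begin{proof}
The scheme $I(Y)$ is the zero locus of a section of the pullback of $T_Y$ to $Y\times\fg$. It is the union of finitely many $I(O)$, each of dimension $\dim G$, so the section is regular. Its Koszul complex is $S\otimes\Omega_Y^\bullet=\gr\cC(\QQ^H_Y)$. The term $S^{p-k}\otimes\Omega^k_Y$ has level $p$ and degree $2p-k$, which gives the shift. By adjunction, the dualizing sheaf is the pullback of $\omega_Y\otimes\det T_Y=\cO_Y$.
\end{proof}

\begin{prop}\label{prop:dec}
Let $\pi\colon Y\to Z$ be a projective equivariant morphism of smooth $G$-varieties, with $Y$ quasi-projective, and let $\cN$ be an equivariant mixed Hodge module on $Y$.
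\begin{enumerate}
\item There is a spectral sequence $\cH^{j-l}\gr\cC(\cH^l\pi_*\cN)\Rightarrow R^j\pi_*\gr\cC(\cN)$ of equivariant graded $\cO_Z\otimes S$-modules.
\item If $\cN$ is pure, then $R^j\pi_*\gr\cC(\cN)\simeq\bigoplus_l\cH^{j-l}\gr\cC(\cH^l\pi_*\cN)$ as such modules.
\end{enumerate}
\end{prop}

\begin{proof}
By (S1), $\pi$ factors through an equivariant closed embedding $i\colon Y\to\PP\times Z$, where $\PP$ is the space of lines in a representation $V$. The canonical filtered quasi-isomorphism $i_*\DR_Y\cN\to\DR(i_*\cN)$ commutes with the $\iota_\xi$. Indeed, for right modules it is induced by $T_Y\to i^*T_{\PP\times Z}$, and $\iota_\xi$ is the wedge product with the vector field of $\xi$. By \eqref{eq:ss}, we may therefore assume that $\pi$ is the projection $\PP\times Z\to Z$.

\textbf{Step 1.} Let $\cB=\Sym T_Z\otimes\ext^\bullet\fg$ be the dg algebra with $\fg$ in degree $-1$ and $d\xi=-\xi_Z$. Both $T_Z$ and $\fg$ have level $-1$. Let $D(\cB)$ be the derived category of bounded equivariant graded dg $\cB$-modules. Since $\cB$ lives in degrees $\le0$, the usual truncations define a $t$-structure on it. For a dg module $\cR$, put
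$$\Psi(\cR)=S\otimes\Omega_Z^\bullet\otimes\cR[\dim Z],\quad\text{with differential}\quad d_\cR+d_Z-\sum_ix^i(\iota_{\xi_{i,Z}}+\xi_i),$$
where $d_Z=\sum_k dz_k\otimes\partial_{z_k}$ in local coordinates. This squares to zero because $[d_Z,\iota_{\xi_Z}]=\xi_Z=-[d_\cR,\xi]$. Filtering by the degree in $S$, and then by the degree of forms, shows that $\Psi$ preserves quasi-isomorphisms. If $\cM$ is an equivariant mixed Hodge module on $Z$, then $\xi_Z$ annihilates $\gr^F\cM$. So $\gr^F\cM$ is a dg module, and $\Psi(\gr^F\cM)=\gr\cC(\cM)$.

\textbf{Step 2.} Let $\xi$ act on the graded relative de Rham complex $\Omega^\bullet_\PP\otimes\gr^F\cN[\dim\PP]$ by contraction with $\xi_\PP$. Its commutator with the differential is multiplication by $\xi_\PP$. This equals $-\xi_Z$, since $\xi_\PP+\xi_Z$ annihilates $\gr^F\cN$. So $\cB$ acts on this complex.

Let $J\subset\PP\times\PP^\vee$ be the complement of the incidence divisor. It is an affine variety and an affine space bundle over $\PP$. The direct image $\cJ^\bullet$ of $\Omega^\bullet_{J/\PP}$ is a bounded flat equivariant resolution of $\cO_\PP$, and $\cJ^k\otimes\cF$ is $\pi_*$-acyclic for every quasi-coherent $\cF$ on $\PP\times Z$. Set
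$$\cR=\pi_*\big(\cJ^\bullet\otimes\Omega^\bullet_\PP\otimes\gr^F\cN\big)[\dim\PP]\in D(\cB).$$
Then $\Psi(\cR)$ represents $R\pi_*\gr\cC(\cN)$, and $\cH^l\cR=\gr^F\cH^l\pi_*\cN$ by strictness. Applying $\Psi$ to the truncations of $\cR$ gives (1).

\textbf{Step 3.} Let $\widetilde\Omega^\bullet$ be the sheaf on $\PP$ of scaling-invariant forms on $V\setminus0$. Contraction with the Euler field gives an exact sequence of vector bundles
$$0\to\Omega^\bullet_\PP\to\widetilde\Omega^\bullet\to\Omega_\PP^\bullet[-1]\to0,$$
compatible with multiplication by forms and contraction with $\fg$. Repeating Step 2 with these three terms gives an exact sequence of dg modules, and so a morphism $\eta\colon\cR\to\cR[2]$ in $D(\cB)$ that raises the level by one. The sequence has extension cocycle $d\log(v_k/v_l)$, where the $v_k$ are coordinates on $V$. Hence $\eta$ acts on cohomology as $c_1(\cO_\PP(1))$, up to a nonzero constant. If $\cN$ is pure, then $\eta^l\colon\cH^{-l}\cR\to\cH^l\cR$ is an isomorphism for all $l\geq0$, by (H2). Deligne's splitting criterion, which holds in any triangulated category with a bounded $t$-structure \cite{Del}, gives $\cR\simeq\bigoplus_l\cH^l\cR[-l]$ in $D(\cB)$. Now apply $\Psi$.
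\end{proof}

\section{Higher direct images of K\"ahler differentials for spherical morphisms}\label{sec:images}

Let $j_O\colon O\to X$ be an orbit in a spherical variety, and let $\cV$ be an equivariant rational local system on $O$. Its monodromy is finite, so it carries a flat metric. By Lemma \ref{lem:smooth}, a generator of $\det\fg$ gives an invariant volume form on the vector bundle $I(O)$. We use it to identify algebraic top forms on $I(O)$ with functions, and we grade $\Delta_O(\cV)$ by the degree of these functions in $\xi$. For trivial $\cV$, this is the Grauert--Riemenschneider canonical sheaf of the closure of $I(O)$ in $X\times\fg$.

\begin{lemm}\label{lem:orbit}
Let $\rho\colon W\to X$ be as in {\rm(S2)}. Then
$$\gr^p\DR(j_{O!}\cV)[p]\simeq R\rho_*\big(\Omega^p_W(\log D)\otimes\overline\cV(-D)\big)\simeq\Kos^p(\Delta_O(\cV)),$$
and the second isomorphism is equivariant. If $X$ is projective and $A$ is an ample line bundle, then $H^i(X,\Delta_O(\cV)^q\otimes A)=0$ for $i>0$.
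\end{lemm}

\begin{proof}
The first isomorphism follows from (H1) and (H3). Let $R$ be the kernel of $\fg\otimes\cO_W\to T_W(-\log D)$, and let $I\subset W\times\fg$ be its total space. The canonical bundle $\omega_I$ is the pullback of $\omega_W\otimes\det R^\vee=\cO_W(-D)$. A form $z^\alpha dz$ is locally $L^2$ exactly when $\alpha>-1$, so the sheaf of locally $L^2$ top forms on $I$ with values in $\cV$ is $\omega_I\otimes\overline\cV$. Since $I\to X\times\fg$ is proper, we get
$$\Delta_O(\cV)^q=\rho_*\big(\Sym^qR^\vee\otimes\overline\cV(-D)\big).$$

Let $\nu\colon I'\to I$ be a projective resolution of the normalization of $I$ in a finite Galois cover of $I(O)$ that trivializes $\cV$. By the $L^2$ description, $\omega_I\otimes\overline\cV$ is a summand of a sum of copies of $\nu_*\omega_{I'}$. The maps from $I'$ to $I$ and to $X\times\fg$ are proper and generically finite onto their images. So the Grauert--Riemenschneider theorem shows that $\Sym^qR^\vee\otimes\overline\cV(-D)$ is $\rho_*$-acyclic for all $q$. The second isomorphism follows on tensoring the exact Koszul complex
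$$0\to\Omega^p_W(\log D)\to\ext^p\fg^*\otimes\cO_W\to\ext^{p-1}\fg^*\otimes R^\vee\to\cdots\to\Sym^pR^\vee\to0$$
with $\overline\cV(-D)$ and applying $\rho_*$.

If $X$ is projective, then $I'$ is projective over the affine variety $\fg$, and the pullback of $A$ is nef and big over $\fg$. The relative Kawamata--Viehweg theorem gives $H^i(I',\omega_{I'}\otimes A)=0$ for $i>0$, which implies the last claim.
\end{proof}

\begin{prop}\label{prop:van}
Let $\pi\colon Y\to X$ be as in Lemma \ref{lem:fiber}. Then $R^q\pi_*\Omega^p_Y=0$ for $q>p$, and $R^i\pi_*\cO_{I(Y)}=0$ for $i>0$. The sheaf $\pi_*\cO_{I(Y)}$ on $X\times\fg$ is Cohen--Macaulay of dimension $\dim G$.
\end{prop}

\begin{proof}
Consider the objects $\cM\in D^b\MHM(X)$ such that $\cH^j\gr^p\DR\cM=0$ whenever $j>2p$. This class is stable under extensions and under $\cM\mapsto\cM(-i)[-2i]$. By Lemma \ref{lem:orbit} it contains every $j_{O!}\cV$. The object $\pi_*\QQ^H_Y$ is a successive extension of the objects $j_{O!}j_O^*\pi_*\QQ^H_Y$. By Lemma \ref{lem:fiber}, these are successive extensions of objects $j_{O!}\cV(-i)[-2i]$. So $\pi_*\QQ_Y^H$ is in the class, which is the first claim.

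The spectral sequence \eqref{eq:ss}, formed with $R\pi_*$, now gives $R^j\pi_*\gr^p\cC(\QQ^H_Y)=0$ for $j>2p$. By Lemma \ref{lem:smooth} this is the second claim. The dualizing complex of $I(Y)$ is $\cO_{I(Y)}[\dim G]$, so the Grothendieck dual of $\pi_*\cO_{I(Y)}$ is $\pi_*\cO_{I(Y)}[\dim G]$. This proves the third.
\end{proof}

\begin{coro}\label{cor:nef}
If $X$ is a projective spherical variety and $L$ is a globally generated line bundle, then $\HH^q(X,\IDB^p_X\otimes L)=0$ for $q>p$.
\end{coro}

\begin{proof}
The bundle $L$ is the pullback of an ample bundle $A$ on the spherical variety $X_1=\operatorname{Proj}\bigoplus_m H^0(X,L^m)$. Let $Y\to X$ be a projective equivariant resolution, and let $\pi\colon Y\to X_1$ be the composite. Repeat the first paragraph of the last proof with the condition that $\HH^j(X_1,\gr^p\DR\cM\otimes A)=0$ for $j>2p$. It gives $H^q(Y,\Omega_Y^p\otimes\pi^*A)=0$ for $q>p$. By Saito's decomposition theorem, $\IDB^p_X$ is a summand of the derived direct image of $\Omega^p_Y$.
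\end{proof}

\section{Filtered de Rham complex of the intersection cohomology Hodge module}

\subsection{The spherical case}
We first show that the filtered de Rham complex can be recovered from the graded Cartan model whenever the latter is a sheaf.

\begin{prop}\label{prop:rec}
Let $\cM$ be a shift of an equivariant mixed Hodge module on $Z$. Suppose that $\cH^j\gr^p\cC(\cM)=0$ for $j\ne2p$, and put $\cL^p=\cH^{2p}\gr^p\cC(\cM)$. Then $\cK(\cL)$ is a filtered differential complex, and it is joined to $\DR_Z\cM$ by a chain of equivariant $\cO_Z$-linear filtered quasi-isomorphisms.
\end{prop}

\begin{proof}
Write $\cA=\DR_Z\cM$ and $\cC=\cC(\cM)$. The complex $\cK(S)$ is the Weil algebra of $\fg$, and its associated graded is the Koszul resolution of $\CC$. So the inclusion $\cA\to\cK(S)\otimes\cA$ is a filtered quasi-isomorphism. Let $\theta^i\in\ext^1\fg^*$ be the basis dual to $\xi_i$. The operator $\exp(\sum\theta^i\iota_{\xi_i})$ is an equivariant $\cO_Z$-linear filtered automorphism of $\cK(S)\otimes\cA=\ext^\bullet\fg^*\otimes\cC$. By the formula of Mathai--Quillen and Kalkman \cite[\S4.1]{GS}, a formal consequence of Cartan's identities, it transforms the tensor product differential into
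$$d_{\rm CE}+\delta+d_G,$$
where $d_{\rm CE}$ has coefficients in $\cC$.

Define $\cC'\subset\cC$, with the induced filtration, by
$$(\cC')^{2p}=\{c\in F^p\cC^{2p}:d_Gc\in F^{p+1}\},\qquad(\cC')^{2p+1}=F^{p+1}\cC^{2p+1}\qquad(p\in\ZZ).$$
It is stable under $G$ and $S$. It is stable under $d_G$ and $\cO_Z$, because $d_G^2$ and $[d_G,f]=df\wedge{}$ both raise the level. In degrees $j<2p$ it contains $F^p\cC^j$, and in degrees $j>2p$ it is contained in $F^{p+1}\cC^j$. Hence $\gr^p\cC'=\tau_{\le2p}\gr^p\cC$.

Let $\cC'\to\bigoplus_p\cL^p[-2p]$ send $c\in(\cC')^{2p}$ to its class, and be zero in odd degrees. This surjection is filtered, equivariant and $\cO_Z\otimes S$-linear, and it kills $d_G\cC'$. It follows that $\cK(\cL)$ is a complex, and that we have morphisms of filtered differential complexes
$$\ext^\bullet\fg^*\otimes\cC\longleftarrow\ext^\bullet\fg^*\otimes\cC'\longrightarrow\cK(\cL).$$
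On the associated graded complexes $d_{\rm CE}$ vanishes, since it raises the level. Filtering further by the exterior degree removes $\delta$. What remains is $\ext^\bullet\fg^*$ tensored with the maps $\gr^p\cC\leftarrow\tau_{\le2p}\gr^p\cC\to\cL^p[-2p]$. These are quasi-isomorphisms by hypothesis.
\end{proof}

\begin{rema}\label{rem:wedge}
All maps in this chain commute with the differential and with every function $f$, hence with their commutator. On the graded de Rham complex this commutator is $df\wedge{}$.
\end{rema}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $X\subset Z$ and put $\cM=\IC^H_X[-n]$. The module $\IC^H_X$ is a summand of $\cH^0\pi_*\QQ^H_Y[n]$. By Proposition \ref{prop:dec}(2) and Lemma \ref{lem:smooth}, $\cH^j\gr^p\cC(\cM)$ is a summand of $R^{j-2p}\pi_*(\cO_{I(Y)})^p$, compatibly with $G$ and $S$. By Proposition \ref{prop:van} it vanishes for $j\ne2p$. So
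$$\cL=\bigoplus_p\cH^{2p}\gr^p\cC(\cM)$$
is a summand of the $S$-module $\pi_*\cO_{I(Y)}$. It is therefore Cohen--Macaulay of dimension $\dim G$. By Proposition \ref{prop:rec} and (H4), it satisfies (1) for the chosen $Z$.

We claim that $\cL$ is indecomposable. If $\cL=\cL_1\oplus\cL_2$, then $\cK(\cL)\otimes\cD_Z$ is the direct sum of the filtered complexes $\cK(\cL_i)\otimes\cD_Z$. The sum is strict, and its only cohomology is a simple $\cD_Z$-module. So both summands are strict and one of them, say the second, is acyclic. It is then filtered acyclic, and by (H4) so is $\cK(\cL_2)$. If $\cL_2\ne0$ and $p$ is minimal with $\cL_2^p\ne0$, then $\gr^p\cK(\cL_2)=\cL_2^p[-2p]$ is not acyclic. Hence $\cL_2=0$.

Over the open orbit $\pi$ is an isomorphism, so the complement of $\cL$ in $\pi_*\cO_{I(Y)}$ vanishes there. By the Krull--Schmidt theorem, any indecomposable summand that is nonzero over the open orbit is isomorphic to $\cL$. We put $\cL_X=\cL$. Its construction does not involve $Y$ and its characterization does not involve $Z$, so it depends on neither.

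It remains to prove (2). For an equivariant mixed Hodge module $\cN$ on $X$, let
$$c(\cN)=\sum_{p,j}(-1)^j[\cH^j\gr^p\cC(\cN)]\,t^p=\lambda^{-1}\sum_p[\gr^p\DR\cN]\,t^p\ \in K_0^G(X)((t)),$$
where $\lambda=\sum_k(-t)^k[\ext^k\fg^*]$ and the equality comes from \eqref{eq:ss}. This is additive in $\cN$, so it extends to complexes with equivariant cohomology, additively in triangles. By Proposition \ref{prop:dec}(1) it commutes with the direct image under the map $\rho$ of (S2). Lemma \ref{lem:orbit} then gives
$$c(j_{O!}\cV)=\lambda^{-1}\sum_p(-t)^p[\Kos^p\Delta_O(\cV)]=\sum_q[\Delta_O(\cV)^q]\,t^q.$$
Since $\cM$ is a summand of $\pi_*\QQ^H_Y$, Lemma \ref{lem:fiber} shows that it is a successive extension of the objects $j_{O!}\cV_{O,i}(-i)[-2i]$. Therefore
\[\sum_q[\cL_X^q]\,t^q=c(\cM)=\sum_{O,i}t^i\,c(j_{O!}\cV_{O,i}).\qedhere\]
\end{proof}

\subsection{The toric case}\label{sec:toric}
Let $X$ be a toric variety with fan $\Sigma$ in $N_\RR$, so that $\fg^*=M_\CC$. We regard $\tau^\perp$ as a subspace of $M_\CC$. A \emph{sheaf on $\Sigma$} is a family of finitely generated graded $S$-modules $F_\sigma$, with compatible restriction maps $F_\sigma\to F_\tau$ for $\tau\subset\sigma$. The sheaf $A$ of polynomial functions has $A_\sigma=S/(\sigma^\perp)$. The \emph{minimal extension sheaf} $E$ is characterized by three conditions: $E_0=\CC$, each $E_\sigma$ is free over $A_\sigma$, and for $\sigma\ne0$ the map $E_\sigma\to\varprojlim_{\tau\subsetneq\sigma}E_\tau$ is an isomorphism modulo $M_\CC$. We need the following facts from \cite[\S\S1--2]{BBFK} and \cite{BL}, where degrees are doubled.

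\begin{itemize}
\item[(T1)] The sheaf $E$ is flabby, so its restriction maps are surjective, and $\sum_q\dim\overline E{}^{\,q}_\tau\,t^q=g_\tau(t)$.
\item[(T2)] For a simplicial subdivision $\pi$ of $\Sigma$, let $(\pi_*A)_\sigma$ be the ring of piecewise polynomial functions on the subdivided cone $\sigma$. Then $E$ is a direct summand of $\pi_*A$.
\end{itemize}

A sheaf $F$ on $\Sigma$ defines an $S$-module $\Phi(F)$ on $X$ by
$$\Gamma(U_\sigma,\Phi(F))=\bigoplus_{u\in\sigma^\vee\cap M}F_{\sigma\cap u^\perp}\,\chi^u,$$
where $\chi^w$ acts by restriction from $\sigma\cap u^\perp$ to $\sigma\cap(u+w)^\perp$. (Compare the squarefree modules of \cite{Yan}.) These modules glue: if $\tau=\sigma\cap w^\perp$ and $u\in\tau^\vee$, then $\sigma\cap(u+kw)^\perp=\tau\cap u^\perp$ for $k\gg0$.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Let $\pi\colon Y\to X$ be a projective toric resolution. On a chart $\CC^d\times(\CC^*)^{n-d}$ with coordinates $z_i$, the ideal of $I(Y)$ is generated by the products $z_ix^i$. Comparing weight spaces gives $\cO_{I(Y)}=\Phi(A)$.

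We claim that $\pi_*\Phi(A)=\Phi(\pi_*A)$. A section of weight $u$ over $\pi^{-1}(U_\sigma)$ is a compatible family $(s_\nu)$ indexed by the cones $\nu\subset\sigma$ of the subdivision, with $s_\nu\in A_{\nu\cap u^\perp}$ if $u\in\nu^\vee$ and $s_\nu=0$ otherwise. It is determined by the $s_\nu$ with $\nu\subset u^\perp$. If $u\in\sigma^\vee$, such a family is a piecewise polynomial function on $\sigma\cap u^\perp$. If $u\notin\sigma^\vee$, choose $v'\in\sigma$ with $u(v')<0$. For $\nu\subset u^\perp$ and $v$ in the relative interior of $\nu$, the point $v+\epsilon v'$ lies in a cone $\nu'\supset\nu$ when $\epsilon>0$ is small. Then $u\notin(\nu')^\vee$, so $s_{\nu'}=0$ and $s_\nu=0$. This proves the claim. By (T2), $\Phi(E)$ is a summand of $\pi_*\cO_{I(Y)}$.

Next suppose that $\Phi(E)=\cL_1\oplus\cL_2$. Taking invariant sections on the charts gives $E=E_1\oplus E_2$, and we may assume that $E_2$ vanishes on the zero cone. The third defining condition of $E$ and Nakayama's lemma give $E_2=0$, by induction on the cones. A nonzero section of $\cL_2$ of weight $u$ on $U_\sigma$ would give, after division by $\chi^u$, a nonzero invariant section on $U_{\sigma\cap u^\perp}$. So $\cL_2=0$. Thus $\Phi(E)$ is indecomposable, and $\cL_X\simeq\Phi(E)$ by Theorem \ref{thm:main}. In weight $u$ we have $d_{\rm CE}=u\wedge{}$.

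Finally, on $U_\sigma$ the weight $u$ part of $\Kos^p(\cL_X)$ is $\Kos^p(E_\tau)$, where $\tau=\sigma\cap u^\perp$. Since $\tau^\perp$ annihilates $E_\tau$, the elements of $\ext^{p-q}\tau^\perp\otimes E^q_\tau$ are cycles, and those of $\ext^{p-q}\tau^\perp\otimes M_\CC E^{q-1}_\tau$ are boundaries. We obtain maps
$$\ext^{p-q}\tau^\perp\otimes\overline E{}^{\,q}_\tau\longrightarrow H^q\Kos^p(E_\tau)$$
that commute with restriction to faces. They are bijective, because a basis of a complement of $\tau^\perp$ in $M_\CC$ is a regular sequence on $E_\tau$.
\end{proof}

\section{Torus actions of complexity one}

Let a torus $T$ of dimension $n-1$, with character lattice $M$, act effectively on a normal affine variety $X$ of dimension $n$. We assume that $\cO(X)^T=\CC$, which is the condition for the weight spaces to be finite dimensional. By \cite{AH}, there are a smooth projective curve $C$, a strongly convex cone $\sigma\subset N_\RR$ and rational polyhedra $\Pi_y$, for $y\in C$, such that
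$$X=\Spec\bigoplus_{u\in\sigma^\vee\cap M}H^0(C,\lfloor\fD(u)\rfloor)\chi^u,\qquad\fD(u)=\sum_ym_y(u)\,y,\qquad m_y(u)=\min_{\Pi_y}u.$$
Each $\Pi_y$ has recession cone $\sigma$, and $\Pi_y=\sigma$ on a dense open set $C^\circ$. The divisor $\fD(u)$ is semiample for $u\in\sigma^\vee$, and has positive degree for $u$ in the interior.

Let $\sigma_y\subset N_\RR\oplus\RR$ be the cone generated by $\sigma\times0$ and $\Pi_y\times1$. Call a face $\mu\subset\sigma$ \emph{contracted} if $\deg\fD$ vanishes on $\mu^*=\sigma^\vee\cap\mu^\perp$. In that case $\mu\neq0$, and the concave functions $m_y$ are linear on $\mu^*$, because their sum is. Put $e_\mu=(d_\mu+1)/2$. Let $s_\mu$ be the coefficient of $t^{e_\mu-1}$ in $g_\mu(t)$, which is zero if $d_\mu$ is even.

Fix $u\in\sigma^\vee\cap M$. We use the following notation.
\begin{enumerate}
\item $\tau=\sigma\cap u^\perp$ and $\tau_y=\sigma_y\cap(u,-m_y(u))^\perp$.
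\item $Q_y\subset\tau^\perp$ is the image of $\tau_y^\perp$ under the projection $M_\CC\oplus\CC\to M_\CC$. The projection is injective on $\tau_y^\perp$, and $Q_y=\tau^\perp$ for $y\in C^\circ$.
\item $\cG^k\subset\ext^k\tau^\perp\otimes\cO_C(\lfloor\fD(u)\rfloor)$ is the sheaf of sections whose value lies in $\ext^kQ_y$ at every $y$ with $m_y(u)\in\ZZ$.
\item $h(\cF)=h^0(C,\cF)+b\,h^1(C,\cF)$.
\item $\varepsilon_u=1$ if $\fD(u)$ is an integral principal divisor, and $\varepsilon_u=0$ otherwise.
\end{enumerate}

\begin{theo}\label{thm:cx1}
For $u\notin\sigma^\vee$ we have $P_u=0$. For $u\in\sigma^\vee\cap M$,
\begin{align*}
P_u(a,b)={}&g_\tau(ab)\Big(\sum_ka^k\,h(\cG^k)+a(1+a)^{n-1-d_\tau}\,h\big(\omega_C(\lceil\fD(u)\rceil)\big)\Big)\\
&+\sum_{y\,:\,m_y(u)\in\ZZ}(1+a)^{n-d_{\tau_y}}\big(g_{\tau_y}(ab)-g_\tau(ab)\big)\\
&-\varepsilon_u\,(1+a)^{n-1-d_\tau}\sum_{\mu\subset\tau\ \mathrm{contracted}}s_\mu\,(ab)^{e_\mu}\,g_{\tau/\mu}(ab).
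\end{align*}
\end{theo}

Let $\kappa\colon\widetilde X\to C$ be the relative spectrum of $\bigoplus_u\cO_C(\lfloor\fD(u)\rfloor)\chi^u$. The natural map $r\colon\widetilde X\to X$ is proper and birational \cite{AH}. Over $C^\circ$ we have $\widetilde X=C^\circ\times U_\sigma$. Near any $y\in C$, the map $\kappa$ is the pullback of the toric morphism $U_{\sigma_y}\to\CC$ along a local parameter $z$ at $y$. We prove two lemmas about $\widetilde X$.

\begin{lemm}\label{lem:tilde}
The polynomial $\sum_{p,q}\dim\HH^q(\widetilde X,\IDB^p_{\widetilde X})_u\,a^pb^q$ is zero for $u\notin\sigma^\vee$. For $u\in\sigma^\vee$, it is given by the first two lines of the formula.
\end{lemm}

\begin{proof}
Let $\cF^{p,q}$ be the weight $u$ part of $\kappa_*\cH^q\IDB^p_{\widetilde X}$, and put $\cW^k=\cF^{k,0}$. Since $\kappa$ is affine and $C$ is a curve, the polynomial equals $\sum a^pb^qh(\cF^{p,q})$. By Theorem \ref{thm:toric}, $\cF^{p,q}=0$ if $u\notin\sigma^\vee$. Otherwise, near $y$ it is the pullback of the $\CC[z]$-module
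\begin{equation}\label{eq:local}
\bigoplus_{l\in\ZZ,\ l\ge-m_y(u)}\big(\ext^{p-q}\nu_l^\perp\otimes\overline E{}^{\,q}_{\nu_l}\big)z^l,\qquad
\nu_l=\begin{cases}\tau\times0&\text{if }l>-m_y(u),\\ \tau_y&\text{if }l=-m_y(u).\end{cases}
\end{equation}
Multiplication by $z$ is bijective in degrees $l>-m_y(u)$. In degree $-m_y(u)$ it is an injection tensored with the surjection $\overline E{}^{\,q}_{\tau_y}\to\overline E{}^{\,q}_\tau$. So torsion occurs only when $m_y(u)\in\ZZ$, and then it has length $\binom{n-d_{\tau_y}}{p-q}(\dim\overline E{}^{\,q}_{\tau_y}-\dim\overline E{}^{\,q}_\tau)$. This accounts for the second line.

Let $\Bbbk=\CC(C)$. By Theorem \ref{thm:toric}, sections of weight $u$ over $C^\circ\times U_\sigma$ and over $C^\circ\times U_\tau$ are the same. Pull back the classes in $\Gamma(U_\tau,\cH^q\IDB^q)_u=\overline E{}^{\,q}_\tau$, and multiply them by forms on $C$ and by the forms $d\log\chi^w$ with $w\in\tau^\perp\cap M$. By the K\"unneth formula and Remark \ref{rem:wedge}, this identifies the generic fiber of $\cF^{p,q}$ with
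$$\overline E{}^{\,q}_\tau\otimes\ext^{p-q}_\Bbbk\big((\Bbbk\otimes\tau^\perp)\oplus\Omega^1_\Bbbk\big).$$
Up to a constant automorphism of $\overline E{}^{\,q}_\tau$, this agrees with \eqref{eq:local} when $(w,c)\in M_\CC\oplus\CC$ is read as $w+c\,d\log z$. For $p=q$, the reason is that the classes of weight $(u,0)$ on $U_\tau\times\CC^*$ are exactly those pulled back from $U_\tau$. The general case follows from Remark \ref{rem:wedge}. Now \eqref{eq:local} and the surjectivity above show that
$$\cF^{p,q}/\text{torsion}\simeq\overline E{}^{\,q}_\tau\otimes\cW^{p-q}.$$
These quotients contribute $g_\tau(ab)\sum_ka^kh(\cW^k)$.

Project the generic fiber of $\cW^k$ to $\Bbbk\otimes\ext^k\tau^\perp$. By \eqref{eq:local}, the image of $\cW^k$ is $\cG^k$, and the kernel is generated at $y$ by $z^l\,d\log z\wedge\ext^{k-1}\tau^\perp$ for $l>-m_y(u)$. This gives an exact sequence
$$0\to\ext^{k-1}\tau^\perp\otimes\omega_C(\lceil\fD(u)\rceil)\to\cW^k\to\cG^k\to0.$$
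It remains to show that it is exact on global sections. Since $\deg\fD(u)\ge0$, Serre duality shows that the left term has no $H^1$ unless $\varepsilon_u=1$. In that case $\tau$ is contracted, because $\deg\fD$ is concave and nonnegative and $u$ is in the relative interior of $\tau^*$. By linearity, $(w,-m_y(w))\in\tau_y^\perp$ for all $w\in\tau^*$. The lattice points $w\in\tau^*$ for which $\fD(w)=-\operatorname{div}f_w$ is principal span $\tau^\perp$. For such $w_1,\dots,w_k$, the element $f_u\bigwedge_i(w_i+d\log f_{w_i})$ is a global section of $\cW^k$. The images of these sections span $f_u\ext^k\tau^\perp$, which contains $H^0(C,\cG^k)$.
\end{proof}

For a contracted face $\mu$, let $X_\mu\subset X$ be the spectrum of $\bigoplus_{u\in\mu^*\cap M}H^0(C,\lfloor\fD(u)\rfloor)\chi^u$. Its weights are the $u\in\mu^*$ with $\varepsilon_u=1$, and these are the points of $\mu^*$ in a sublattice of finite index in $\mu^\perp\cap M$. So $X_\mu$ is a toric variety with cone $\sigma/\mu$, of codimension $d_\mu+1$. For perverse sheaves, the shape of the following decomposition is due to Agust\'in Vicente, Bonala and Langlois \cite{ABL}.

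\begin{lemm}\label{lem:contr}
We have $r_*\IC^H_{\widetilde X}\simeq\IC^H_X\oplus\bigoplus_{\mu\ \mathrm{contracted}}\IC^H_{X_\mu}(-e_\mu)^{\oplus s_\mu}$.
\end{lemm}

\begin{proof}
Let $f\ne0$ be a function on $X$ of weight $u$, with $\deg\fD(u)>0$. The set $\{f\ne0\}\subset\widetilde X$ lies over an affine open subset of $C$. It is therefore affine, and $r$ is an isomorphism on it. Hence $r$ is an isomorphism outside the union of the open orbits $O_\mu\subset X_\mu$.

By semiampleness, the reduced preimage of $O_\mu$ is the relative spectrum of $\bigoplus_{u\in\mu^\perp\cap M}\cO_C(\lfloor\fD(u)\rfloor)$, where $\fD$ is extended linearly from $\mu^*$. This is a normal variety and a homogeneous fibration over $O_\mu$ of relative dimension one. Its fibers are connected by Zariski's main theorem, so they are irreducible curves. They are finite over $C$, because $\kappa$ is affine.

At each point of such a fiber $\Gamma$, the variety $\widetilde X$ is locally toric, and the point lies in the orbit of a cone of dimension $d_\mu+1$. Over $C^\circ$ this cone is $\mu\times\RR_{\ge0}$. Thus $\cH^j(\IC_{\widetilde X}[-n])|_\Gamma$ vanishes for odd $j$ and for $j>d_\mu$, and has finite support for $j=d_\mu$. For $j=d_\mu-1$, over $C^\circ$ it is the constant variation $\QQ(1-e_\mu)^{\oplus s_\mu}$ pulled back from the orbit of $\mu$ in $U_\sigma$. It follows that $\cH^j(r_*\IC_{\widetilde X}[-n])|_{O_\mu}$ vanishes for $j>d_\mu+1$. For $j=d_\mu+1$ it is the constant variation $H^2(\Gamma)\otimes\QQ(1-e_\mu)^{\oplus s_\mu}=\QQ(-e_\mu)^{\oplus s_\mu}$.

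Since $O_\mu$ has codimension $d_\mu+1$, the self-dual complex $r_*\IC_{\widetilde X}$ is perverse. So $r_*\IC^H_{\widetilde X}$ is a pure Hodge module, and its summand with strict support $X_\mu$ extends the variation just computed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cx1}]
The decomposition by strict support is canonical, hence compatible with $T$. By Lemma \ref{lem:contr} and (H1), the polynomial of Lemma \ref{lem:tilde} is the sum of $P_u$ and the terms $s_\mu(ab)^{e_\mu}P_u^{X_\mu}$. By \eqref{eq:KV}, $P_u^{X_\mu}=\varepsilon_u\,g_{\tau/\mu}(ab)(1+a)^{n-1-d_\tau}$ if $u\in\mu^*$. It is zero otherwise.
\end{proof}

\appendix
\section{Explicit Formulas}

\subsection{One-forms on toric varieties}
The space $E^1_\sigma$ has dimension $d_\sigma+\dim\overline E{}^{\,1}_\sigma$, which is the number of rays of $\sigma$. By flabbiness it is the sum of the lines $E^1_\nu$ over these rays. So $\cL_X^1=\bigoplus_\nu\cO_{D_\nu}$, where the $D_\nu$ are the invariant prime divisors, and
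$$\IDB^1_X\simeq\Big[M_\CC\otimes\cO_X\to\bigoplus_\nu\cO_{D_\nu}\Big].$$
This is the first Ishida complex.

\subsection{Complexity one}
For a normal graded surface we have $\fD(u)=uD$ for an ample $\QQ$-divisor $D$ on a curve of genus $\gamma$. Theorem \ref{thm:cx1} gives $P_0=1+\gamma(a+b)$ and, for $u>0$,
$$P_u=(1+a)\Big(h^0(\lfloor uD\rfloor)+b\,h^1(\lfloor uD\rfloor)+a\,h^0\big(\omega_C(\lceil uD\rceil)\big)\Big).$$
For the cone $x_1x_2+x_3x_4+x_5^2=0$ in $\CC^5$, we have $C=\PP^1$, the cone $\sigma$ has four rays, and all its nonzero faces are contracted. Two of the cones $\sigma_y$ have six rays and the others have five. With $t=ab$, we get $P_0=(1+t)^2+2t-(4t+t^2)=1$, as expected for a rational homology manifold.

\subsection{The cohomology sheaves are not additive over orbits}\label{sec:counter}
Let $X=\CC^5$ and $G=SO_5\times\CC^*$, and let $O$ be the orbit of nonzero isotropic vectors. In (S2) we may take for $W$ the total space of $\cO(-1)$ on the quadric threefold $Q$. The weight one part of the direct image of $\Omega^3_W(\log D)(-D)$ on $Q$ is an extension of $\Omega^2_Q(1)$ by the acyclic bundle $\cO_Q(-2)$. The sequence
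$$0\to T_Q(-2)\to T_{\PP^4}(-2)|_Q\to\cO_Q\to0$$
shows that $H^1(Q,\Omega^2_Q(1))=H^1(Q,T_Q(-2))\ne0$. Hence $\cH^4\gr^3\DR(j_{O!}\QQ^H_O)\ne0$. On the other hand $\IC_X^H[-5]=\QQ^H_X$, and $\cH^4\gr^3\DR\QQ^H_X=0$. So the contributions of the orbits to the cohomology sheaves can cancel, which never happens for toric varieties \cite[Appendix B]{KV24}.

\end{document}
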